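# A short proof that aligned, balanced and compatible shift equivalence coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Eryüzlü Paulovicks proved that aligned, balanced and compatible shift equivalence coincide for regular, full C\*-correspondences. We give a short proof that uses only associativity and functoriality of the tensor product. It involves no analysis and shows that neither regularity nor fullness is needed. In a separate complement we show that, for injective and full correspondences, the three relations coincide at each fixed lag.

## 1. Introduction

Muhly, Pask and Tomforde [MPT] extended Williams' theory of shift equivalence from matrices to C\*-correspondences. Aligned, balanced and compatible shift equivalence strengthen shift equivalence by imposing coherence conditions on the isomorphisms involved. The definitions are recalled in Section 2.

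**Known results.** For finite essential matrices, with bijections of paths as isomorphisms, the three relations coincide. This is due to Carlsen, Dor-On and Eilers [CDE] and to Bilich, Dor-On and Ruiz [BDR1]. Li and Eryüzlü Paulovicks [LP, Theorem 4.1] proved that they coincide for regular, full C\*-correspondences. Theirs is the only previous proof of that theorem that we know of.

We prove their theorem without its hypotheses.

**Theorem A.** *For arbitrary C\*-correspondences ${}_AX_A$ and ${}_BY_B$, the following are equivalent:*

1. *$X$ and $Y$ are aligned shift equivalent;*
2. *$X$ and $Y$ are balanced shift equivalent;*
3. *$X$ and $Y$ are compatible shift equivalent.*

**What is new.** The main simplification is in (2)⇒(3). The proof in [LP] measures the failure of compatibility by an automorphism of a tensor product, and then descends that automorphism to a single factor. This is its analytic step, and the source of its hypotheses. We observe that the balanced equations already define the required automorphism on every alternating product of at least three factors. After doubling the lag, no shorter product is needed, so there is nothing to descend. This observation replaces Lemmas 3.1, 3.2 and 4.3 and Propositions 3.3 and 4.4 of [LP].

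For (3)⇒(1) we use a simplified mirror image of the construction in [LP, Proposition 4.7]. Written in the form $cp^{-1}d$, it is verified in two lines from one identity, $pc=dp$. This replaces Lemmas 4.5 and 4.6 and the computation in Proposition 4.7 of [LP]. The easy implication (1)⇒(2) is essentially as in [BDR1, LP].

Sections 2 and 3 contain the whole proof of Theorem A. Section 4, which is not used in that proof, sharpens the lag bounds of [LP].

Our two constructions are modelled on standard categorical ones: improving an equivalence to an adjoint equivalence [ML, IV.4], and taking mates [KS]. The product $*$ below is the composition in the bicategories used in [MS, BDR2]. We need no results from these sources.

## 2. Notation and definitions

As in [LP], correspondences are nondegenerate, and isomorphisms are unitary bimodule maps. We write $MN$ for the interior tensor product and $X^k$ for $X^{\otimes k}$. Associativity isomorphisms are suppressed.

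Let $f\colon XM\to MY$ and $g\colon YN\to NZ$ be isomorphisms. Think of $f$ as moving a factor across $M$. Moving a factor across $M$ and then across $N$ gives the associative product
$$
g*f=(1_M\otimes g)(f\otimes 1_N)\colon XMN\to MNZ .
$$
Moving $k$ factors across $M$, one at a time, gives $f^{(k)}\colon X^kM\to MY^k$. Thus $f^{(1)}=f$ and
$$
f^{(k+l)}=(f^{(k)}\otimes 1_{Y^l})(1_{X^k}\otimes f^{(l)}). \tag{2.1}
$$
These operations commute:
$$
(g*f)^{(k)}=g^{(k)}*f^{(k)}. \tag{2.2}
$$
This follows by induction on $k$, since
$$
\begin{aligned}
g^{(k+1)}*f^{(k+1)}
&=(1_M\otimes g\otimes 1_{Z^k})(f\otimes g^{(k)})(1_X\otimes f^{(k)}\otimes 1_N)\\
&=\big((g*f)\otimes 1_{Z^k}\big)\big(1_X\otimes (g^{(k)}*f^{(k)})\big).
\end{aligned}
$$

For an isomorphism $\psi\colon M\to X^m$, put
$$
c_\psi=(\psi^{-1}\otimes 1_X)(1_X\otimes\psi)\colon XM\to MX .
$$
Then
$$
c_\psi^{(m)}=\psi^{-1}\otimes\psi,\qquad c_\psi*c_\psi=c_{\psi\otimes\psi}. \tag{2.3}
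$$
Indeed, when $M$ is identified with $X^m$ by $\psi$, all the maps in (2.3) become identity maps.

**Definition** ([LP, Section 4], where $p=\varphi_R$ and $q=\varphi_S$). A *shift equivalence of lag $m\ge1$* between ${}_AX_A$ and ${}_BY_B$ is a tuple $(R,S,p,q,\psi_X,\psi_Y)$ consisting of correspondences ${}_AR_B$, ${}_BS_A$ and isomorphisms
$$
p\colon XR\to RY,\quad q\colon YS\to SX,\quad \psi_X\colon RS\to X^m,\quad \psi_Y\colon SR\to Y^m .
$$
Write $c=c_{\psi_X}\colon XRS\to RSX$ and $d=c_{\psi_Y}\colon YSR\to SRY$. The tuple is

- *aligned* if $q*p=c$ and $p*q=d$;
- *balanced* if $q^{(m)}*p^{(m)}=\psi_X^{-1}\otimes\psi_X$ and $p^{(m)}*q^{(m)}=\psi_Y^{-1}\otimes\psi_Y$;
- *compatible* if $p^{(m)}=(1_R\otimes\psi_Y)(\psi_X^{-1}\otimes 1_R)$ and $q^{(m)}=(1_S\otimes\psi_X)(\psi_Y^{-1}\otimes 1_S)$.

We call $X$ and $Y$ aligned, balanced or compatible shift equivalent if a tuple of that kind exists for some lag.

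## 3. Proof of Theorem A

In each step we start from a tuple $(R,S,p,q,\psi_X,\psi_Y)$ of lag $m$.

### Step 1. Aligned implies balanced

If the tuple is aligned, then (2.2) and (2.3) give
$$
q^{(m)}*p^{(m)}=(q*p)^{(m)}=c^{(m)}=\psi_X^{-1}\otimes\psi_X .
$$
The second balanced equation follows symmetrically.

### Step 2. Balanced implies compatible

In this step $X$ and $Y$ occur in blocks of $m$ factors. Identify each block $X^m$ with $RS$ by $\psi_X$, and each block $Y^m$ with $SR$ by $\psi_Y$. Then $p^{(m)}$ and $q^{(m)}$ become the automorphisms
$$
\begin{aligned}
P&=(1_R\otimes\psi_Y^{-1})\,p^{(m)}\,(\psi_X\otimes 1_R) &&\text{of } RSR,\\
Q&=(1_S\otimes\psi_X^{-1})\,q^{(m)}\,(\psi_Y\otimes 1_S) &&\text{of } SRS .
\end{aligned}
$$
The balanced equations become $(1_R\otimes Q)(P\otimes 1_S)=1$ and $(1_S\otimes P)(Q\otimes 1_R)=1$. That is,
$$
P\otimes 1_S=1_R\otimes Q^{-1},\qquad Q^{-1}\otimes 1_R=1_S\otimes P. \tag{3.1}
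$$

Take any alternating product of $R$'s and $S$'s with at least three factors. Choose three consecutive factors, and apply $P$ to them if they are $RSR$, or $Q^{-1}$ if they are $SRS$. By (3.1), sliding the chosen triple one place does not change the resulting automorphism. So this automorphism is independent of the choice, and we call it $z$ on every such product. In particular, $z\otimes1=z$ and $1\otimes z=z$.

By (2.1),
$$
p^{(2m)}=(P\otimes 1_{SR})(1_{RS}\otimes P)=z^2,\qquad
q^{(2m)}=(Q\otimes 1_{RS})(1_{SR}\otimes Q)=z^{-2}.
$$
Define a shift equivalence $(R,S',p,q',\psi_X',\psi_Y')$ of lag $2m$ by
$$
S'=SRS,\qquad q'=q*p*q,\qquad \psi_X'=\psi_X\otimes\psi_X,\qquad \psi_Y'=(\psi_Y\otimes\psi_Y)\,z^2 .
$$
In the last formula $z$ acts on $S'R=SRSR$. Under our identifications, $\psi_X'=1$ and $\psi_Y'=z^2$. Using (2.2) in the second line, we get
$$
\begin{aligned}
p^{(2m)}&=z^2=(1_R\otimes\psi_Y')\big((\psi_X')^{-1}\otimes 1_R\big),\\
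(q')^{(2m)}&=q^{(2m)}*p^{(2m)}*q^{(2m)}=z^{-2}z^2z^{-2}=z^{-2}
=(1_{S'}\otimes\psi_X')\big((\psi_Y')^{-1}\otimes 1_{S'}\big).
\end{aligned}
$$
So the new tuple is compatible.

### Step 3. Compatible implies aligned

Expand $p^{(m+1)}$ in two ways using (2.1):
$$
(p^{(m)}\otimes 1_Y)(1_{X^m}\otimes p)=(p\otimes 1_{Y^m})(1_X\otimes p^{(m)}).
$$
Substituting the first compatibility equation gives
$$
(1_R\otimes\psi_Y\otimes 1_Y)(\psi_X^{-1}\otimes p)=(p\otimes\psi_Y)(1_X\otimes\psi_X^{-1}\otimes 1_R).
$$
Compose on the left with $1_R\otimes\psi_Y^{-1}\otimes 1_Y$ and on the right with $1_X\otimes\psi_X\otimes 1_R$. The result is
$$
(1_{RS}\otimes p)(c\otimes 1_R)=(1_R\otimes d)(p\otimes 1_{SR})\colon XRSR\to RSRY. \tag{3.2}
$$

Every product in the rest of this step consists of $R$'s, $S$'s and exactly one further factor, $X$ or $Y$. Each of $p^{\pm1}$, $c$ and $d$ moves that factor, so there is only one place where it can act. We may therefore omit identity tensor factors. Then $*$ is ordinary composition, and (3.2) reads
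$$
pc=dp .
$$

Define a shift equivalence $(R,SRS,p,q',\psi_X\otimes\psi_X,\psi_Y\otimes\psi_Y)$ of lag $2m$ by
$$
q'=cp^{-1}d\colon\quad YSRS\xrightarrow{\ d\ }SRYS\xrightarrow{\ p^{-1}\ }SXRS\xrightarrow{\ c\ }SRSX .
$$
By $pc=dp$ and (2.3),
$$
\begin{aligned}
q'*p&=cp^{-1}(dp)=cp^{-1}(pc)=c*c=c_{\psi_X\otimes\psi_X} &&\text{on } XRSRS,\\
p*q'&=(pc)p^{-1}d=(dp)p^{-1}d=d*d=c_{\psi_Y\otimes\psi_Y} &&\text{on } YSRSR .
\end{aligned}
$$
So the new tuple is aligned. This proves Theorem A. ∎

**Remark.** We only composed, inverted and tensored isomorphisms. The same proof therefore works in any bicategory, for example for bimodules over rings.

## 4. Complement: keeping the lag

Theorem 4.1 of [LP], like Theorem A, makes no assertion about lags. Its proof keeps the lag in (2)⇒(3) and doubles it in (3)⇒(1). Under the hypotheses of [LP], our formulas show that neither implication needs a larger lag.

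Recall that a correspondence is *injective* if its left action is injective, and *full* if its inner products span a dense subspace of the right coefficient algebra. Regular correspondences are injective by definition.

**Theorem B.** *Let $X$ and $Y$ be injective and full. Every balanced tuple can be made simultaneously aligned and compatible by changing only $\psi_Y$ and $q$. Consequently, the three relations coincide at each fixed lag.*

This refinement does use a descent lemma. The following is a variant of [LP, Proposition 3.3], whose proof is credited there to a sketch by Dor-On. We use the same compression idea.

**Lemma.** *Let ${}_AE_B$ be full, let ${}_CF_D$ be injective, and let $M,N$ be $B$–$C$ correspondences. Suppose that isomorphisms $f\colon EM\to EN$ and $g\colon MF\to NF$ satisfy $f\otimes 1_F=1_E\otimes g$. Then there is an isomorphism $h\colon M\to N$ with $f=1_E\otimes h$ and $g=h\otimes 1_F$.*

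*Proof.* Since $F$ is injective, $T\mapsto T\otimes 1_F$ is an injective \*-homomorphism on $\mathcal L(M\oplus N)$, hence isometric. So we may cancel $1_F$, and $\mathcal L(M,N)\otimes 1_F$ is norm closed.

For $e\in E$, let $L_e$ denote the adjointable map $\xi\mapsto e\otimes\xi$. The hypothesis gives
$$
(L_e^*fL_{e'})\otimes 1_F=\langle e,e'\rangle\, g .
$$
By fullness, for every $b\in B$ there is $T_b\in\mathcal L(M,N)$ with $T_b\otimes 1_F=bg=gb$. Cancelling $1_F$ yields
$$
T_b^*T_{b'}=b^*b' \text{ on } M,\qquad T_bT_{b'}^*=b(b')^* \text{ on } N,\qquad bT_{b'}=T_{bb'} .
$$
By the first identity and nondegeneracy, $h(\sum b_i\xi_i)=\sum T_{b_i}\xi_i$ extends to a well-defined map $M\to N$ that preserves inner products. By the second, $h$ has dense range and so is onto. By the third, it is left $B$-linear.

Finally, $(h\otimes 1_F)b=gb$ for all $b$, so $h\otimes 1_F=g$. Hence $f\otimes 1_F=1_E\otimes h\otimes 1_F$, and we cancel $1_F$ once more. ∎

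*Proof of Theorem B.* The products $RS\cong X^m$ and $SR\cong Y^m$ are injective and full. If a tensor product is injective then so is its first factor, and if it is full then so is its last factor. Thus $R$ and $S$ are injective and full.

Apply the Lemma to the first equation in (3.1). It gives an automorphism $w$ of $SR$ with $P=1_R\otimes w$ and $Q^{-1}=w\otimes 1_S$. Replace $\psi_Y$ by $\psi_Yw$. The new tuple has $P=1$ and $Q=1$, which means that it is compatible.

Equation (3.2) holds for this new tuple, and it rearranges to
$$
\big(c\,(p^{-1}\otimes 1_S)\big)\otimes 1_R=1_R\otimes\big((1_S\otimes p^{-1})\,d\big)\colon R(YS)R\to R(SX)R .
$$
The Lemma gives an isomorphism $h\colon YS\to SX$ with
$$
1_R\otimes h=c\,(p^{-1}\otimes 1_S),\qquad h\otimes 1_R=(1_S\otimes p^{-1})\,d .
$$
These equations say that $h*p=c$ and $p*h=d$. Replacing $q$ by $h$ therefore makes the tuple aligned, and hence balanced by Step 1. We still have $P=1$, because $P$ does not involve $q$. Now (3.1) gives $Q^{-1}\otimes 1_R=1$, so $Q=1$ by injectivity of $R$. The tuple is thus also compatible.

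For the last assertion, every aligned tuple is balanced by Step 1. Every compatible tuple is balanced because $P=1$ and $Q=1$ satisfy (3.1). ∎

**Example.** Both changes in Theorem B can be necessary. Take $A,B,X,Y,R,S$ all equal to $\mathbb C$, so that $p,q,\psi_X,\psi_Y$ are scalars of modulus one. The tuple is aligned when $pq=1$, balanced when $(pq)^m=1$, and compatible when $p^m=\psi_Y/\psi_X=q^{-m}$. For $m=2$, $p=\psi_X=1$ and $q=\psi_Y=-1$, it is balanced but neither aligned nor compatible. With $p$ and $\psi_X$ fixed, alignment forces $q=1$ and compatibility forces $\psi_Y=1$.
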